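\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem*{introthm}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ahat}{\widehat\alpha}

\begin{document}

\title{Demailly's bound for radical ideals and counterexamples to the Harbourne--Huneke Containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Harbourne--Huneke Containment $I^{(r(m+N-1))}\subseteq \mm^{r(N-1)}(I^{(m)})^r$ is false in $\PP^N$ for every $N\geqslant4$. For a suitable reduced set of points and a suitable $m$, it fails for all large $r$, even when $r(N-1)$ is lowered to $(2+\varepsilon)r$. We also prove that its numerical consequence, Demailly's bound, holds for every homogeneous radical ideal, with the big height in place of $N$.
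\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero, and let $\mm$ be the homogeneous maximal ideal of $R=\kk[\PP^N]$. For a homogeneous radical ideal $I$, the symbolic power $I^{(m)}$ is generated by the forms of order at least $m$ along $V(I)$. Write $\alpha(\cdot)$ for the initial degree and $\ahat(I)=\inf_t\alpha(I^{(t)})/t$ for the Waldschmidt constant. Demailly \cite{Dem} conjectured that ideals of points satisfy
\begin{equation}\label{eq.Dem}
\ahat(I)\geqslant\frac{\alpha(I^{(m)})+N-1}{m+N-1}\quad\text{for all }m\geqslant1.
\end{equation}
Harbourne and Huneke proposed a sharpening of the uniform containments of \cite{ELS,HoH} that would explain this inequality.

\begin{conjecture}[{\cite[Question 4.2.3]{HaH}; see also \cite[Question 3.1]{BGHN}}]\label{conj.HH}
For the defining ideal $I$ of a finite set of points in $\PP^N$,
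\[I^{(r(m+N-1))}\subseteq\mm^{r(N-1)}\big(I^{(m)}\big)^r\quad\text{for all }m,r\geqslant1.\]
\end{conjecture}

Bisui, Grifo, H\`a, and Nguyen \cite{BGHN} used containments of this kind to obtain \eqref{eq.Dem} for sufficiently many general points. Bisui and Nguyen \cite{BN} completed the case $m=2$ of \eqref{eq.Dem} for very general points and, again through containments, proved it for at least $2^N$ general points. H\`a and Sivakumar \cite{HS} then established \eqref{eq.Dem} for every finite set by a Frobenius argument; see also Pokora and Szemberg \cite{PS} and Dinh and H\`a \cite{DH}.

These results leave Conjecture \ref{conj.HH} open. Malara \cite{Mal} proved it for $m=1$ and general points. Bisui, H\`a, and Mahato \cite[Theorem 1.5]{BHM} showed that a homogeneous radical ideal of big height $h\geqslant2$ satisfies
\begin{equation}\label{eq.BHM}
I^{(r(m+h-1))}\subseteq\mm^{r}\big(I^{(m)}\big)^r\quad\text{for all }m,r\geqslant1.
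\end{equation}
This settles Conjecture \ref{conj.HH} in $\PP^2$ and gives $\ahat(I)\geqslant(\alpha(I^{(m)})+1)/(m+h-1)$. They ask whether $\mm^r$ can be replaced by $\mm^{r(h-1)}$. We show that the resulting bound for $\ahat(I)$ is always true, but that the containment is false.

\begin{introthm}\leavevmode
\begin{itemize}
\item (Theorem \ref{thm.Dem}) Every nonzero proper homogeneous radical ideal of big height $h$ satisfies $\ahat(I)\geqslant(\alpha(I^{(m)})+h-1)/(m+h-1)$ for all $m\geqslant1$.
\item (Theorem \ref{thm.lines}) If $N\geqslant10$, Conjecture \ref{conj.HH} fails for every sufficiently large $m$.
\item (Theorem \ref{thm.main}) For every $N\geqslant4$ and $\varepsilon>0$, there are an integer $m$ and a finite reduced set in $\PP^N$ whose ideal satisfies
\[I^{(r(m+N-1))}\not\subseteq\overline{\mm^{\lceil(2+\varepsilon)r\rceil}\big(I^{(m)}\big)^r}\quad\text{for all }r\gg0,\]
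where the bar denotes integral closure.
\end{itemize}
\end{introthm}

Thus Conjecture \ref{conj.HH} and its stable version are false in every dimension $N\geqslant4$. Moreover, the exponent of $\mm$ in \eqref{eq.BHM} is optimal up to a factor of $2$. We do not decide the case $N=3$, nor the case $m=1$.

For the counterexamples, we construct a finite set $\XX$, a line $Y$, and an integer $k$ with two properties. First, every form of degree $k$ in $I_\XX^{(m)}$ vanishes on $Y$. Second, some $\QQ$-divisor of degree not much larger than $k$ has multiplicity at least $m+N-1$ on $\XX$ and does not contain $Y$. The two properties can coexist because $\XX$ is assembled from star configurations, which force base loci on forms much more efficiently than on $\QQ$-divisors.

Section \ref{sec.prelim} contains three elementary lemmas, and Section \ref{sec.Dem} proves the numerical bound. Section \ref{sec.lines} gives a short counterexample for $N\geqslant10$. Section \ref{sec.main}, which is independent of it, treats all $N\geqslant4$.

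\section{Preliminaries}\label{sec.prelim}

Throughout, ``order'' means order of vanishing. We begin with our criterion for non-containment.

\begin{lemma}\label{lem.crit}
Let $I$ define a finite set $\XX\subset\PP^N$, and let $Y$ be a line on which every form of degree $k$ in $I^{(m)}$ vanishes. Let $D$ be an effective $\QQ$-divisor with multiplicity at least $m+N-1$ at each point of $\XX$, whose support does not contain $Y$. If $\sigma>0$ and $\sigma>\deg D-(k+1)$, then
\[I^{(r(m+N-1))}\not\subseteq\overline{\mm^{\lceil\sigma r\rceil}\big(I^{(m)}\big)^r}\quad\text{for all }r\gg0.\]
\end{lemma}

\begin{proof}
Pick $Q\in Y$ outside the support of $D$. Forms of degree at most $k$ in $I^{(m)}$ vanish at $Q$, so the right-hand side maps into $(t^{\lceil\sigma r\rceil+r(k+1)})$ in $R/I_Q\cong\kk[t]$. The equation of $\lceil rD\rceil$ lies in the left-hand side, does not vanish at $Q$, and has degree $r\deg D+O(1)$.
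\end{proof}

The next lemma is a version of the familiar degree bound for star configurations (cf. \cite{GHM}). We write $\mathcal U^\Delta$ for the span of the products of $\Delta$ elements of $\mathcal U$.

\begin{lemma}\label{lem.star}
Over an algebraically closed field of characteristic zero, let $W\subseteq\AA^u$ be a nonempty open set, where $u\geqslant1$. Let $\mathcal U$ be a finite-dimensional space of polynomials that has no base point on $W$ and embeds $W$ in projective space. Take $n\geqslant u$ general members of $\mathcal U$, and let $\Xi$ be the finite set of points of $W$ at which $u$ of them vanish. If $0\ne f\in\mathcal U^\Delta$ has order at least $e\geqslant1$ on $\Xi$, then $\Delta\geqslant\max\{e,\,n-u+1\}$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the image of $W$. The members are general hyperplanes $H_1,\dots,H_n$, and any $u$ of them meet $Z$ transversally in points of $W$. View $f$ as a form of degree $\Delta$ that is nonzero on $Z$.

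If $f$ vanishes on every $Z\cap H_i$, as it does when $u=1$, then $\Delta\geqslant n$ by B\'ezout's theorem. Otherwise, restrict to a section $Z\cap H_i$ on which $f$ is nonzero. This section is integral, so induction on its dimension gives $\Delta\geqslant n-u+1$.

Next cut $Z$ with $u-1$ general linear combinations of $H_1,\dots,H_u$. We get a curve of degree $\deg Z$ through $\deg Z$ points of $\Xi$, with no component in $V(f)$. B\'ezout's theorem gives $\Delta\geqslant e$.
\end{proof}

The last lemma transfers the standard multiplicity bound on a grid (cf. \cite{BS}) to a finite cover.

\begin{lemma}\label{lem.grid}
Let $\Xi\subset\AA^s\times\AA^l$ be an irreducible variety of dimension $s$ that dominates $\AA^s=\operatorname{Spec}\kk[v_1,\dots,v_s]$. There are a constant $C_0$ and a nonzero $\theta\in\kk[v]$ such that $\Xi$ is finite over $\{\theta\neq0\}$ and the following holds.

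Let $\Gamma=\Gamma_1\times\dots\times\Gamma_s\subset\{\theta\ne0\}$, with $|\Gamma_i|=g$ for all $i$. Let $P$ have degree at most $M$ in each $v_i$ and total degree at most $\Delta$ in the other variables. If $P$ has order exactly $e'$ along $\Xi$, and order at least $e$ at all points of $\Xi$ over $\Gamma$, then
\[e-e'\leqslant s\left\lfloor (M+C_0\Delta)/g\right\rfloor.\]
\end{lemma}

\begin{proof}
After replacing $P$ by a derivative of order $e'$, we may assume that $e'=0$. Choose $\theta$ so that $\kk[\Xi]_\theta$ is finite, \'etale and free over $\kk[v]_\theta$, with a basis $\omega_1=1,\omega_2,\dots$. Replacing $\theta$ by a power, we may assume that the coordinates of $\AA^l$ act by matrices with entries in $\theta^{-1}\kk[v]$. Then $\theta^\Delta P|_\Xi=\sum P_t\omega_t$, where $P_t\in\kk[v]$ has degree at most $M+C_0\Delta$ in each variable, for a constant $C_0$.

Some $P_t$ is nonzero. By \'etaleness it has order at least $e$ on $\Gamma$, so it lies in $(\phi_1,\dots,\phi_s)^e$, where $\phi_i=\prod_{x\in\Gamma_i}(v_i-x)$. Expand it in the basis $v^\beta\phi^\nu$ with all $\beta_i<g$. Each term that occurs satisfies $|\nu|\geqslant e$ and $g\nu_i\leqslant M+C_0\Delta$.
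\end{proof}

\section{Demailly's Bound for Radical Ideals}\label{sec.Dem}

The idea of proving \eqref{eq.Dem} through a Frobenius estimate modulo large primes is due to H\`a and Sivakumar \cite{HS}; see also \cite{PS}. We follow this approach while keeping track of the number of local generators.

\begin{theorem}\label{thm.Dem}
If $I\subset R$ is a nonzero proper homogeneous radical ideal of big height $h$, then
\[\ahat(I)\geqslant\frac{\alpha(I^{(m)})+h-1}{m+h-1}\quad\text{for all }m\geqslant1.\]
\end{theorem}

\begin{proof}
Put $\alpha=\alpha(I^{(m)})$, and let $f\in I^{(t)}$ be a nonzero form. Choose a finite set $Z$ of smooth points of $V(I)\subset\AA^{N+1}$ such that every form of degree less than $\alpha$ vanishing on $Z$ lies in $I$. Taking derivatives, we see that no nonzero form of degree less than $\alpha$ has order at least $m$ on $Z$. For each $P\in Z$, there are polynomials $w,y_1,\dots,y_h$ with $y_i(P)=0\neq w(P)$ and $wf\in J^t$, where $J=(y_1,\dots,y_h)$.

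These statements amount to finitely many polynomial identities and nonvanishing conditions. They therefore specialize to $\overline{\mathbb F}_p$ for all large primes $p$, with $\alpha$, $t$ and $\deg f$ unchanged. We now work over $\overline{\mathbb F}_p$.

Let $l=\lceil p(m+h-1)/t\rceil$, and write $f^l=\sum x^\beta g_\beta^p$ with forms $g_\beta$ and $0\leqslant\beta_i<p$. The pigeonhole principle gives $w^{pl}f^l\in J^{p(m+h-1)}\subseteq(J^m)^{[p]}$. As the $x^\beta$ are a basis over the subring of $p$-th powers, $w^lg_\beta\in J^m$. Thus every $g_\beta$ has order at least $m$ on $Z$.

Choose $g_\beta\ne0$ with $|\beta|$ maximal, and let $\nu\geqslant m$ be its least order at a point of $Z$. Since $\partial^\beta f^l=\beta!\,g_\beta^p$, we have
\[p\nu\geqslant lt-|\beta|\quad\text{and}\quad p\deg g_\beta=l\deg f-|\beta|.\]
For large $p$ we have $\deg g_\beta<p$, so $g_\beta$ has a nonzero derivative of order $\nu-m$. This derivative has order at least $m$ on $Z$. Hence
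\[\alpha\leqslant\deg g_\beta-\nu+m\leqslant m+\frac lp(\deg f-t).\]
Letting $p\to\infty$ gives $\alpha+h-1\leqslant(m+h-1)(\deg f)/t$.
\end{proof}

\section{A Counterexample from Four Lines}\label{sec.lines}

For the rest of the paper, $u=N-3$ and $\PP^3=V(z_1,\dots,z_u)\subset\PP^N$.

\begin{theorem}\label{thm.lines}
Let $N\geqslant10$. For every sufficiently large $m$, there is a finite set in $\PP^N$ for which the containment of Conjecture \ref{conj.HH} fails for all $r\gg0$.
\end{theorem}

\begin{proof}
Fix a line $Y\subset\PP^3$ and four general lines $L_1,\dots,L_4\subset\PP^3$ meeting it. Let $H_l$ define a general plane through $L_l$. Let $Q_l$ define the quadric through the other three lines; it does not contain $L_l$. Put
\[B=(H_1H_2H_3H_4)^3\quad\text{and}\quad A=\sum_{l=1}^4H_l^3Q_l^4.\]
Modulo $I_{L_l}^4$, we have $B\equiv b_lH_l^3$ and $A\equiv a_lH_l^3$. Here $b_l$ and $a_l$ are coprime binary forms on $L_l$ of degrees $9$ and $8$, and $b_l$ has three triple zeros.

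Let $n=\lceil m/3\rceil+u$, and take general linear forms $\ell_1,\dots,\ell_n$ in $z$. Let $\Xi\subset\AA^u$ be the set of points where $u$ of the polynomials $1+\ell_i$ vanish. For $\zeta\in\Xi$, consider the curve $z=\zeta b_l/a_l$ in the cone over $L_l$. Let $\XX$ consist of so many points of these $4|\Xi|$ curves that every form of degree less than $4m$ vanishing on $\XX$ vanishes on the curves.

Along each curve, all the forms $B+\ell_iA$ have order at least $3$, and $u$ of them have order at least $4$. Therefore
\[D=\frac{m+N-1}{3n+u}\sum_{i=1}^n\operatorname{div}(B+\ell_iA)\]
has multiplicity at least $m+N-1$ on $\XX$. It does not contain $Y$, and $\deg D=4m+8+O(1/m)$. Since $N-1>8$, Lemma \ref{lem.crit} reduces the theorem to showing that every $f\in I_\XX^{(m)}$ of degree $4m-1$ vanishes on $Y$.

As $Y$ meets the $L_l$ in four distinct points, it suffices to show that $f|_{z=0}$ has order at least $m$ along each $L_l$. Suppose that its order is $m-e$ with $e\geqslant1$. A suitable derivative of $f$ of order $m-e$ restricts on the cone over $L_l$ to a form $P$ of degree $3m-1+e$ with $P|_{z=0}\ne0$. This form has order at least $e$ along our curves in that cone.

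Take an affine coordinate $s$ on $L_l$ centered at a zero of $b_l$, and expand
\[P\big(s,\zeta b_l(s)/a_l(s)\big)=\sum_t s^tP_t(\zeta).\]
Each $P_t$ has degree at most $t/3$ and order at least $e$ on $\Xi$. If $P_t\ne0$, then Lemma \ref{lem.star}, applied to a derivative of order $e-1$, gives $\deg P_t\geqslant n-u+e$. Setting $\zeta=0$, we see that $P|_{z=0}$ has order at least $3(n-u+e)$ at each of the three zeros of $b_l$. Thus $3m+9e\leqslant3m-1+e$, which is impossible.
\end{proof}

\section{Counterexamples in Every Dimension at Least Four}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $N\geqslant4$ and $\varepsilon>0$. There are an integer $m\geqslant1$ and a finite set $\XX\subset\PP^N$ whose defining ideal $I$ satisfies
\[I^{(r(m+N-1))}\not\subseteq\overline{\mm^{\lceil(2+\varepsilon)r\rceil}\big(I^{(m)}\big)^r}\quad\text{for all }r\gg0.\]
In particular, Conjecture \ref{conj.HH} fails for every $N\geqslant4$.
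\end{theorem}

We keep two of the four lines and replace the other two by clusters of mutually tangent curves. An auxiliary hypersurface $T$ lets us use the same multiplicity $m$ at all points. The parameters $j,\eta,c,n,g$ will be chosen in this order.

Write $R=\kk[a_0,a_1,b_0,b_1,z_1,\dots,z_u]$ and $Y=V(a_1,b_1,z)$. Put $a=a_0$, $b=b_0$, $v_1=a_1/a_0$, $v_2=b_1/b_0$, and
\[S=\kk[v_1,v_2][a,b,z],\qquad\deg v_1=\deg v_2=0.\]
Then $R\subset S\subset R[1/ab]$. A monomial of $S$ lies in $R$ exactly when its exponents of $v_1,v_2$ are at most those of $a,b$, respectively. Orders at points with $ab\ne0$ can be computed in $S$. The order of a form at $[0:0:1:\bar v_2:\bar z]$ equals its order along the line
\begin{equation}\label{eq.line}
a=0,\quad b=1,\quad v_2=\bar v_2,\quad z=\bar z\qquad(v_1\text{ arbitrary}),
\end{equation}
and symmetrically for points of $V(b_0,b_1)$.

Fix $j\geqslant N$ with $(2N+6)/j<\varepsilon/2$, and set $q=j^2$ and $d=3j(q+1)$. Let $\lambda$ range over the $d$ numbers $t\zeta$, where $t\in\{1,\dots,3j\}$ and $\zeta^{q+1}=1$. Define
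\[\xi_\lambda(v_2)=t+1+\zeta^qv_2^{q-1},\qquad \qq_\lambda=\big(v_1-\lambda v_2,\ a-\xi_\lambda(v_2)b\big),\qquad\fQ_e=\bigcap_\lambda\qq_\lambda^e.\]

\begin{lemma}\label{lem.cluster}
Let $\mu\equiv1\pmod q$ be positive. Every homogeneous $P\in\fQ_\mu$ of degree less than $((\mu+1)d-6j)/q$ vanishes for $v=z=0$.
\end{lemma}

\begin{proof}
Suppose not. Set $b=1$ and $z=0$, fix $t$, and put $x=a-t-1$. Let $e$ be the order of $P|_{v=0}$ at $x=0$. Give $x,v_1,v_2$ the weights $q-1,1,1$. The ideals $\qq_{t\zeta}$ are then homogeneous. So the part of $P$ of weight $(q-1)e$ lies in each $\qq_{t\zeta}^\mu$, and it involves $x^e$.

Substitute $(x,v_1,v_2)=(s^q,ts,1)$ in this part. The result has degree exactly $qe$ in $s$, and order at least $\mu$ at each $(q+1)$-st root of unity. Hence
\[e\geqslant\lceil\mu(q+1)/q\rceil=\big((\mu+1)(q+1)-2\big)/q.\]
Summing over the $3j$ values of $t$ contradicts the degree bound.
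\end{proof}

The $\qq_\lambda$ define curves $[\xi_\lambda(s):\lambda s\xi_\lambda(s):1:s]$ in $\PP^3$. Let $T_0\in\kk[a_0,a_1,b_0,b_1]$ be a general form of large degree through these curves. Put $T=(a_0-b_0)T_0$ and $\tau=\deg T$. Then $T$ is squarefree, has order one along each $V(\qq_\lambda)$, and is nonzero on $Y$. Its restrictions to $(a,b)=(0,1)$ and $(1,0)$ are nonzero polynomials in $v_2$ alone and in $v_1$ alone, respectively. Thus $T$ has no nonconstant factor in $\kk[v]$, and over $\overline{\kk(v)}$ it defines $\tau$ distinct hyperplanes $a=\omega b$ with $\omega\ne0$.

Fix a rational number $0<\eta<1$ with $N\eta(\tau+2)<\varepsilon/2$, and an integer $c\geqslant\max\{q+1,1/\eta\}$. Put
\[\gamma=1-\eta,\qquad\Phi=\prod_\lambda(v_1-\lambda v_2),\qquad y=\Phi^cz_1,\qquad\fl=(a-y,\,b-y).\]
Then $y\in\fQ_{q+1}$, and $T$ has order one along $V(\fl)$. Each of the ideals $\fl$ and $\qq_\lambda$ is generated by part of a coordinate system of $S$, so its ordinary and symbolic powers agree.

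\begin{lemma}\label{lem.aux}
There are homogeneous $B,A_\lambda,A',A''\in\fQ_q\cap\fl^{2q}$ of degrees $d,2q,3q,3q$, and nonzero one-variable polynomials $\sigma_\lambda,\sigma',\sigma''$, such that:
\begin{enumerate}[label=(\alph*)]
\item $B\in\fl^{2q+N}$ and $B|_{v=z=0}\neq0$, while $A_\lambda,A',A''$ vanish for $v=0$;
\item $A_\lambda\in\qq_{\lambda'}^{q+1}$ for $\lambda'\ne\lambda$, and $A_\lambda\equiv\sigma_\lambda(v_2)B\pmod{\qq_\lambda^{q+1}}$ when $b=1$;
\item $A'=\sigma'(v_2)B$ when $(a,b)=(0,1)$, and $A''=\sigma''(v_1)B$ when $(a,b)=(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=t\zeta$, let $h_\lambda(v_1,v_2)$ be the binary form of degree $q-1$ with $h_\lambda(t\zeta',1)=(\zeta')^q$ for the $q$ roots of unity $\zeta'\ne\zeta$. Then
\[B_0=\prod_{\lambda=t\zeta}\big(a-(t+1+h_\lambda)b\big)\in\fQ_q.\]
The function $B_0/(ab)$ is homogeneous of degree $d-2$ in $a,b$. The terms of order less than $2q+N$ in its Taylor expansion at $(a,b)=(y,y)$ therefore add up to
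\[E=\sum_{s+l<2q+N}w_{sl}(v)\,y^{d-2-s-l}(a-y)^s(b-y)^l,\qquad w_{sl}\in\kk[v].\]
Since $d\geqslant2q+N+2$, the polynomial $E$ is divisible by $y$. Put $B=B_0-abE$. Then $B\in\fl^{2q+N}$ and $B\equiv B_0\pmod{aby}$.

Truncating the expansion of $B_0$ in powers of $a-\xi_\lambda b$ gives $B_\lambda\in\kk[v][a,b]$ of degree $q$ with $B_0\equiv b^{d-q}B_\lambda\pmod{\qq_\lambda^{q+1}}$. Because $y\in\fQ_{q+1}$ and $\xi_\lambda\neq1$, we can take
\[A_\lambda=\Big(\frac{\Phi}{v_1-\lambda v_2}\Big)^{q+1}(a-b)^q\,B_\lambda(v;a-y,b-y).\]

Finally, Lagrange interpolation gives $G\in\kk(v_2)[v_1]$ with $G(\lambda v_2)=1/\xi_\lambda(v_2)$ for all $\lambda$. Choose $0\ne w\in v_2\kk[v_2]$ with $wG\in\kk[v]$. Then $w(b-Ga)\in\fQ_1$, and we take
\[A'=B_0(v;0,1)\,(a-b)^{2q}\,w^q(b-Ga)^q.\]
For $A''$, exchange the roles of $(a,v_1)$ and $(b,v_2)$, interpolating the values $\xi_\lambda(v_1/\lambda)$ at $v_2=v_1/\lambda$.
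\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We verify the hypotheses of Lemma \ref{lem.crit} in five steps.

\medskip\noindent\textsf{Step 1: The star configurations.}
For large $n$, put
\[L=(j-1)n,\qquad p=(d-2q)L-2j,\qquad p'=(d-3q)jn-j\tau-1.\]
Choose $\mu\equiv1\pmod q$ so that $\rho=(\mu+1)/q-\gamma nL$ lies in $[1,2)$. Define the integer $\kappa$ by
\[\kappa+1=\big((\mu+1)d-6j\big)/q.\]
As $n\to\infty$, we have $\mu=\gamma qnL+O(1)$ and $\kappa=\gamma dnL+O(1)$. Also $p'\geqslant dL-O(1)$, because $d\geqslant3jq$. For $e\geqslant0$, set $\kappa_e=\kappa+e(\tau+2)$ and
\[\Delta_e=\left\lceil\max\left\{\frac{\kappa_e}{p'},\ \frac{\kappa_e}{dL-2j},\ \frac{\kappa_e-2\mu}{p}\right\}\right\rceil.\]
Then $\Delta_e\leqslant\gamma n+O(1)+O(e/n)$, with constants independent of $e$ and $n$. In particular, $e\leqslant2\Delta_e$ implies $\Delta_e\leqslant\gamma n+O(1)$. Moreover,
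\[(\kappa-2\mu+\mu/c)/p\leqslant\gamma(1+1/c)n+O(1)\leqslant(1-\eta^2)n+O(1).\]
We can therefore fix $n$ so large that
\begin{gather}
\Delta_e<\max\{e/2,\ n-u+1\}\quad\text{for all }e\geqslant1,\label{eq.n1}\\
\kappa-2\mu+\mu/c\leqslant(n-u)p.\label{eq.n2}
\end{gather}

Let $\mathcal W$ be the $\kk$-span of the monomials of degree $dL-2j$ in $a-y,\,b-y,\,z_1,\dots,z_u$ that have degree at most $p$ in the last $u$ of these variables. Consider
\begin{align*}
U&=B^L+(ab)^j\Big(\Phi^{(q+1)L}P_0+\sum_\lambda A_\lambda^LP_\lambda\Big),\\
U'&=B^{jn}+T^j\big(b(A')^{jn}P'+a(A'')^{jn}P''\big),\\
V&=U^j+(U')^{j-1}-B^{jL}.
\end{align*}
Here $P_0\in\mathcal W$, $P_\lambda\in\kk[b,z]_p$, $P'\in\kk[b,z]_{p'}$, and $P''\in\kk[a,z]_{p'}$. By Lemma \ref{lem.aux}, $V$ is homogeneous of degree $djL$, lies in $\fQ_{qjL}\cap\fl^{2qjL}$, and equals $B^{jL}$ for $v=0$. Furthermore,
\begin{equation}\label{eq.V}
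V\equiv U^j\pmod{T^j\fQ_{qjL}}\qquad\text{and}\qquad V\equiv(U')^{j-1}\pmod{(ab)^j}.
\end{equation}
Parts (b) and (c) of that lemma give
\begin{align}
U&\equiv B^L\big(1+\xi_\lambda^j\sigma_\lambda^LP_\lambda\big)\pmod{\qq_\lambda^{qL+1}}&&\text{when }b=1,\label{eq.U}\\
U'&=B^{jn}\big(1+T^j(\sigma')^{jn}P'\big)&&\text{when }(a,b)=(0,1).\label{eq.U'}
\end{align}
In both formulas, the second factor involves only $v_2$ and $z$.

Make $n$ general choices of $(P_0,(P_\lambda),P',P'')$, obtaining $U_i,U_i',V_i$ for $1\leqslant i\leqslant n$. Define the following finite sets.
\begin{enumerate}[label=(\roman*)]
\item Over $\overline{\kk(v_1,v_2)}$, let $\Xi_T$ consist of the points of $\{T=0,\ b=1,\ y\ne1\}$ where $u$ of the $U_i$ vanish.
\item Over $\overline{\kk(v_2)}$, let $\Xi_\lambda$ consist of the points $z\in\AA^u$ where $u$ of the second factors in \eqref{eq.U} vanish.
\item Over $\overline{\kk(v_2)}$, define $\Xi'$ in the same way from \eqref{eq.U'}. Define $\Xi''$ symmetrically over $\overline{\kk(v_1)}$, using $(a,b)=(1,0)$.
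\end{enumerate}
General parameters over $\kk$ remain general over these fields, since $\kk$-points are Zariski dense. So Lemma \ref{lem.star} applies. In (ii) and (iii), $\mathcal U$ consists of all polynomials in $z$ of degree at most $p$ and $p'$, respectively. In (i), we work on each hyperplane of $V(T)$, and $\mathcal U$ is spanned by the restrictions of all the $U$. It contains the restriction of $\mathcal W$, which already embeds the open set $y\ne1$ by means of the ratios $z_l/(1-y)$.

We use the same symbols for the closures of these sets over $\kk$. Their components are generically finite over $\AA^2$ in (i), and over $\AA^1$ in (ii) and (iii).

\medskip\noindent\textsf{Step 2: The points.}
Let $C_0$ serve in Lemma \ref{lem.grid} for all these components. Choose an integer $C_1$ such that $(q+2+C_0)\kappa_e\leqslant C_1(e+1)$ for all $e\geqslant0$. For a large integer $g\geqslant8C_1$, put
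\[M=(\mu+1)g-10C_1,\qquad m=M+\mu,\qquad\beta=M-\mu,\qquad k=\beta\tau+2M+\kappa.\]
Take general subsets $\Gamma_1,\Gamma_2\subset\kk\setminus\{0\}$ of size $g$, and let $\phi_i=\prod_{x\in\Gamma_i}(v_i-x)$. Define $\XX$ as the union of the following finite sets:
\begin{itemize}
\item $\XX_T$, the points of $\Xi_T$ over $\Gamma_1\times\Gamma_2$;
\item $\XX_\lambda$, for each $\lambda$, the points of $V(\qq_\lambda)$ with $b=1$ and $(v_2,z)\in\Xi_\lambda$, where $v_2$ is one of the $2g$ elements of $\Gamma_2\cup\lambda^{-1}\Gamma_1$;
\item $\XX'$, the points $[0:0:1:v_2:z]$ with $(v_2,z)\in\Xi'$ and $v_2\in\Gamma_2$;
\item $\XX''$, the points $[1:v_1:0:0:z]$ with $(v_1,z)\in\Xi''$ and $v_1\in\Gamma_1$;
\item $\XX_\fl$, a subset of $V(\fl)\cap\{ab\ne0\}$ so large that every form of degree at most $k$ vanishing on it vanishes on $V(\fl)$.
\end{itemize}
Since the $\Gamma_i$ are general, $ab\ne0$ and $T$ has order exactly one at the points of $\XX_T$ and $\XX_\lambda$. For the same reason, $T\neq0$ on $\XX'\cup\XX''$. Let $I$ be the ideal of $\XX$.

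\medskip\noindent\textsf{Step 3: The divisor.}
Consider the formal product
\[F=T^{\beta+N\eta}\,(ab)^{M+1+N\eta+N/j}\,(\phi_1\phi_2)^{\mu+\gamma}\,B^\rho\prod_{i=1}^nV_i^{\gamma/j}.\]
The factors after the power of $ab$ have total degree $(\mu+1-\eta)g+O(1)$ in each $v_i$ as $g\to\infty$. We take $g$ so large that this is at most $M$. Then a suitable power of $F$ lies in $R$, and $F$ defines an effective $\QQ$-divisor $D$ on $\PP^N$. No factor of $F$ vanishes identically on $Y$. Since $\rho+\gamma nL=(\mu+1)/q$, we have
\[\deg D-(k+1)=2+\frac{2N+6}{j}+N\eta(\tau+2)<2+\varepsilon.\]

We check the multiplicities of $D$, using $\beta+2\mu=m$ and $u+2=N-1$.

At a point of $\XX_T$, $u$ of the $V_i$ have order at least $j$, by \eqref{eq.V}. The multiplicity is at least
\[\beta+N\eta+2(\mu+\gamma)+u\gamma=m+N-1+\eta.\]

At a point of $\XX_\lambda$, every $V_i$ has order at least $qjL$. By \eqref{eq.V} and \eqref{eq.U}, $u$ of them have order at least $qjL+j$. The multiplicity is at least
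\[\beta+N\eta+(\mu+\gamma)+(\mu+1)+u\gamma>m+N-1.\]

At a point of $\XX'$, $u$ of the $V_i$ have order at least $j-1$ along the line \eqref{eq.line}, by \eqref{eq.V} and \eqref{eq.U'}. The multiplicity is at least
\[M+1+N\eta+N/j+(\mu+\gamma)+u\gamma(1-1/j)>m+N-1.\]
The same holds on $\XX''$.

At a point of $\XX_\fl$, Lemma \ref{lem.aux}(a) shows that the multiplicity is at least $\beta+2(\mu+1)+N\rho>m+N-1$.

It remains to prove that every nonzero form $f\in I^{(m)}$ of degree $k$ vanishes on $Y$.

\medskip\noindent\textsf{Step 4: The form $f$ is divisible by $(ab)^MT^\beta$ in $S$.}
Let $e\geqslant0$ be the least integer such that
\[P=f\,(ab)^{e-M}\,T^{e-\beta}\in S.\]
Then $e\leqslant M$ and $\deg P=\kappa_e$. As $T$ is prime to $a_0b_0$, the element $(ab)^{M-e}P=fT^{e-\beta}$ lies in $R$. Hence $P$ has degree at most $M+\kappa_e$ in each $v_i$. By the choice of $\XX_\fl$, the form $f$ has order at least $m$ along $V(\fl)$, and so
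\begin{equation}\label{eq.l}
P\in\fl^{2\mu}.
\end{equation}

Suppose that $e\geqslant1$. Then $P$ is not divisible by the squarefree polynomial $abT$. Up to symmetry, there are two cases.

\smallskip\noindent\textsf{Case 1: $T\nmid P$.} Put $s=2$, $\Xi=\Xi_T$, and $P^*=P|_{b=1}$. On $\XX_T$, the order of $P^*$ is at least $m-\beta+e=2\mu+e$.

\smallskip\noindent\textsf{Case 2: $a\nmid P$.} Put $s=1$ and $\Xi=\Xi'$. Let $P^*\in\kk[v_2,z]$ be a nonzero coefficient of $P|_{(a,b)=(0,1)}$, viewed as a polynomial in $v_1$. By \eqref{eq.line}, its order at the points of $\Xi'$ over $\Gamma_2$ is at least $m-M+e=\mu+e$.

\smallskip
In both cases, let $e'$ be the order of $P^*$ along a component of $\Xi$. Lemma \ref{lem.grid} gives
\[s\mu+e-e'\leqslant s\left\lfloor\frac{M+C_1(e+1)}{g}\right\rfloor.\]
If $e\leqslant8$, the floor is at most $\mu$, so $e'\geqslant e$. If $e>8$, the floor is at most $\mu+1+e/8$, so $e'\geqslant3e/4-2\geqslant e/2$. Thus $P^*$ has order at least $\lceil e/2\rceil\geqslant1$ on all of $\Xi$.

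In Case 2, $P^*$ has $z$-degree at most $\kappa_e\leqslant\Delta_ep'$, so it lies in $\mathcal U^{\Delta_e}$. In Case 1, write $P$ in the variables $a-y,\,b-y,\,z$. By \eqref{eq.l}, its degree in the last $u$ variables is at most $\kappa_e-2\mu\leqslant\Delta_ep$. Hence
\[P\cdot(b-y)^{\Delta_e(dL-2j)-\kappa_e}\]
lies in the $\kk[v]$-span of $\mathcal W^{\Delta_e}$. Its restriction to some hyperplane of $V(T)$ is a nonzero element of $\mathcal U^{\Delta_e}$.

In either case, Lemma \ref{lem.star} gives $\Delta_e\geqslant\max\{e/2,\,n-u+1\}$, contradicting \eqref{eq.n1}. Therefore $e=0$, that is, $f=(ab)^MT^\beta P$ with $\deg P=\kappa$.

\medskip\noindent\textsf{Step 5: The form $f$ vanishes on $Y$.}
Fix $\lambda$. Take any partial derivative of $P|_{b=1}$ of order less than $\mu$, and let $G\in\kk[v_2,z]$ be its restriction to $v_1=\lambda v_2$, $a=\xi_\lambda(v_2)$. We claim that $G=0$.

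The polynomial $P$ has order at least $m-\beta=2\mu$ on $\XX_\lambda$, so $G$ has order at least $\mu+1$ there. The degree of $G$ is at most $2M+(q+2)\kappa$ in $v_2$, and at most $\kappa$ in $z$. Since
\[\left\lfloor\frac{2M+(q+2+C_0)\kappa}{2g}\right\rfloor\leqslant\mu,\]
Lemma \ref{lem.grid} shows that $G$ vanishes on $\Xi_\lambda$.

By \eqref{eq.l}, $P$ is a $\kk[v]$-combination of products $(a-y)^s(b-y)^{t}z^\nu$ with $|\nu|\leqslant\kappa-2\mu$. Expand these in powers of $y=\Phi^cz_1$. A term containing $y^l$ with $cl\geqslant\mu$ lies in $\qq_\lambda^\mu$ and contributes nothing to $G$. Thus the $z$-degree of $G$ is at most $\kappa-2\mu+\mu/c$, which is at most $(n-u)p$ by \eqref{eq.n2}. Lemma \ref{lem.star} now gives $G=0$, as claimed.

Consequently $P\in\fQ_\mu$. Since $\deg P=\kappa$, Lemma \ref{lem.cluster} shows that $P$ vanishes for $v=z=0$, so $f$ vanishes on $Y$. Lemma \ref{lem.crit}, with $\sigma=2+\varepsilon$, proves the first assertion. The second follows by taking $\varepsilon=1$, since $N-1\geqslant3$.
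\end{proof}

\begin{remark}
Let $\sigma_N$ be the supremum of the numbers $\sigma$ such that $I^{(r(m+N-1))}\subseteq\mm^{\lfloor\sigma r\rfloor}(I^{(m)})^r$ for all $m,r$ and all ideals of finite sets in $\PP^N$. Conjecture \ref{conj.HH} predicts $\sigma_N\geqslant N-1$, whereas \eqref{eq.BHM} and Theorem \ref{thm.main} give $1\leqslant\sigma_N\leqslant2$ for every $N\geqslant4$. The conjecture is now decided in every dimension except $N=3$. Our examples need large $m$, so they leave open the case $m=1$ of \cite[Conjecture 2.1]{HaH}.
\end{remark}

\end{document}
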